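\documentclass[lettersize,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mcN}{\mathcal N}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\KL}[2]{\mathrm{KL}\!\left({#1}\,\middle\|\,{#2}\right)}

\begin{document}

\title{A Direct Proof of the Self-Coupling Gaussian Extremal Inequality for Information-Constrained Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Why is the Gaussian the most expensive distribution to correlate with a copy of itself? Zou, Chen, \"Ozg\"ur, and Wang recently showed that, at a given covariance, no law needs more mutual information than the Gaussian to reach a positive semidefinite cross-covariance target. We give a short proof of their theorem in full generality, including attainment and strictness. We keep their coupling, in which the second copy is a posterior sample given a Gaussian observation of the first. The maximum-entropy property bounds the information of this coupling by that of a Gaussian pair with matching moments. Brouwer's theorem then supplies an observation strength at which those moments fit the target. The proof uses no duality, no approximation of the source, and no limiting argument for strictness.
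\end{abstract}

\begin{IEEEkeywords}
Gaussian extremality, information-constrained optimal transport, maximum entropy, posterior sampling, self-coupling.
\end{IEEEkeywords}

\section{Introduction}\label{sec:introduction}

In information-constrained optimal transport \cite{BaiWuOzgur}, a transport cost is minimized over couplings whose mutual information stays within a budget. For quadratic cost and two equal marginals, the problem is
\begin{equation}\label{eq:icot}
 \inf_{\substack{(X,Y)\in\Pi(\mu,\mu)\\ I(X;Y)\le R}}\E\|X-Y\|^2,
\end{equation}
where $\Pi(\mu,\mu)$ denotes the self-couplings of $\mu$. Since the marginals are fixed, only the correlation of $X$ and $Y$ affects the cost. A scalar Gaussian pair with correlation coefficient $s$ has mutual information $-\frac12\log(1-s^2)$. The question is whether every other law can reach the same correlation with no more information.

Problem \eqref{eq:icot} is an instance of source coding with a prescribed output law \cite{Saldi}. It is also the perfect-perception case of the rate-distortion-perception tradeoff \cite{BlauMichaeli,ChenKhisti}. In classical rate-distortion theory, the Gaussian source is shown to be the hardest by passing an arbitrary source through a linear Gaussian test channel \cite{CoverThomas}. That argument does not apply to \eqref{eq:icot}, because the output of the channel has the wrong law.

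Zou, Chen, \"Ozg\"ur, and Wang \cite{ZCOW} answered the question affirmatively, for matrix targets in every dimension, and applied the result to rate-distortion-perception theory. Theirs is the only earlier proof that we know. It dualizes the covariance constraint by the Fenchel--Moreau theorem and bounds the resulting free energy through a change of Gaussian reference and a midpoint coupling. This step requires a source of finite relative entropy, so a smoothing argument extends it to general laws. Strictness is obtained by following a sequence of nearly optimal multipliers to its limit.

In this work, we show that a single midpoint coupling already meets the bound. Observe $X$ through a Gaussian channel with output $Z$, and draw $Y$ from the posterior law of $X$ given $Z$. Then
\begin{equation}\label{eq:idea}
 I(X;Y)=h(Z)+h(Z\mid X,Y)-h(Z\mid X)-h(Z\mid Y).
\end{equation}
The two subtracted terms equal the entropy of the channel noise. The other two can only increase when all variables are replaced by Gaussian ones with the same covariance. It follows that the coupling carries no more information than a Gaussian pair with the same moments. It remains to choose the channel so that these moments fit the target. In dimension one this is the intermediate value theorem, and in general it is one application of Brouwer's theorem. Every differential entropy in \eqref{eq:idea} is an entropy of the noisy variable $Z$, so the source needs no regularity.

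Several ingredients are borrowed. The coupling and the lower bound \eqref{eq:lmmse} on its cross-covariance are from \cite{ZCOW}. So is the idea of tuning observation strengths by a topological argument: Section IV-C of that paper uses the Poincar\'e--Miranda theorem for a different problem, with limited common randomness. Estimating $I(X;Y)$ through $I(X;Y)-I(X;Y\mid Z)$ is familiar from Ozarow's multiple-description converse \cite{Ozarow}, where it gives a lower bound. The conditional form of the maximum-entropy property appears in \cite{Thomas}, and writing complementarity conditions as a fixed-point equation is classical \cite{Eaves}. Our contribution is to combine these into a direct proof.

Section~\ref{sec:self-coupling} states and proves the inequality, and Section~\ref{sec:conclusion} closes with a summary. The Appendix checks attainment and one continuity property.

\section{The self-coupling inequality}\label{sec:self-coupling}

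\subsection{Statement and consequences}

We use natural logarithms and write $h$ for differential entropy, $\mathrm{KL}$ for relative entropy, and $\gamma=\mcN(0,I_d)$. The symbol $\preceq$ is the Loewner order on symmetric matrices, and $\Sym H=(H+H^\top)/2$. Gaussian vectors are allowed to be degenerate. For $0\preceq S\prec I_d$, let
\[
 j(S)=-\tfrac12\log\det(I_d-S^2).
\]
This is the mutual information of a jointly Gaussian pair with marginals $\gamma$ and cross-covariance $S$.

\begin{theorem}[The self-coupling inequality {\cite[Theorem~1]{ZCOW}}]\label{thm:main}
Suppose that $\mu$ is a law on $\R^d$ with mean $m$ and finite covariance $\Sigma\succ0$, and that $0\preceq S\prec\Sigma$. Then the following minimum is attained, and
\begin{equation}\label{eq:main}
 \min_{\substack{(X,Y)\in\Pi(\mu,\mu)\\ \Sym\E[(X-m)(Y-m)^\top]\succeq S}}I(X;Y)
 \le j\bigl(\Sigma^{-1/2}S\Sigma^{-1/2}\bigr).
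\end{equation}
Equality holds if and only if $S\Sigma^{-1}X$ is Gaussian for $X\sim\mu$. In particular, it holds for $\mu=\mcN(m,\Sigma)$, where the jointly Gaussian pair with cross-covariance $S$ is a minimizer, and it fails whenever $\mu$ is non-Gaussian and $S\succ0$.
\end{theorem}

The statement in \cite{ZCOW} lists the two particular cases. The general criterion costs nothing extra here, and its necessity is implicit in the strictness argument of \cite{ZCOW}. For a scalar source, the theorem can be read as a bound on correlation at a given budget.

\begin{corollary}[Scalar self-correlation {\cite[Corollary~2]{ZCOW}}]\label{cor:scalar}
A law on $\R$ with finite positive variance has, for each $0<R<\infty$, a self-coupling with $I(X;Y)\le R$ and correlation coefficient at least $\sqrt{1-e^{-2R}}$. This value can be exceeded if and only if the law is non-Gaussian.
\end{corollary}

Both results are proved in Section~\ref{sec:selection}, after two lemmas.

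\subsection{The midpoint construction}

The bijection $x\mapsto\Sigma^{-1/2}(x-m)$ preserves mutual information and turns the target into $\Sigma^{-1/2}S\Sigma^{-1/2}$. We may therefore assume that $m=0$, $\Sigma=I_d$, and $0\preceq S\prec I_d$. The equality criterion then says that $SX$ is Gaussian. Denote the left-hand side of \eqref{eq:main} by $J_\mu(S)$.

Given an observation strength $0\preceq B\prec I_d$, put $T=B^{1/2}$ and
\begin{equation}\label{eq:channel}
 Z=TX+N,\qquad X\sim\mu,\qquad N\sim\mcN(0,I_d-B)\ \text{independent of }X.
\end{equation}
Given $(X,Z)$, draw $Y$ from the conditional law of $X$ given $Z$. Then $X-Z-Y$ is a Markov chain, and $(Y,Z)$ has the same law as $(X,Z)$. In particular, $(X,Y)\in\Pi(\mu,\mu)$.

With $M=\E[X\mid Z]$, conditional independence shows that the cross-covariance is the symmetric matrix
\[
 C(B):=\E[XY^\top]=\E[MM^\top].
\]
Since $\E[ZZ^\top]=I_d$ and $\E[MZ^\top]=\E[XZ^\top]=T$, we have
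\begin{equation}\label{eq:lmmse}
 C(B)-B=\E\bigl[(M-TZ)(M-TZ)^\top\bigr]\succeq0.
\end{equation}

\subsection{The entropy bound}

The first lemma holds at every observation strength. It takes the place of the midpoint entropy bound of \cite{ZCOW}, and the same gain $\KL{\Law(Z)}{\gamma}$ appears in both.

\begin{lemma}[Comparison with a Gaussian pair]\label{lem:entropy}
Let $(U,V)$ be a centered Gaussian vector with the same covariance as $(TX,TY)$. Then
\begin{equation}\label{eq:entropy}
 I(X;Y)+\KL{\Law(Z)}{\gamma}\le I(U;V).
\end{equation}
\end{lemma}

\begin{proof}
Extend $(U,V)$ to a centered Gaussian triple $(U,V,W)$ with the covariance of $(TX,TY,Z)$. Then $W\sim\gamma$. Moreover, $W-U$ is independent of $U$ and has the law of $N$, and likewise for $V$. Hence
\[
 h(Z\mid X)=h(Z\mid Y)=h(N)=h(W\mid U)=h(W\mid V).
\]
Since $Z$ is centered with covariance $I_d$, we have $h(Z)=h(W)-\KL{\Law(Z)}{\gamma}$. Therefore
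\begin{equation}\label{eq:first}
 I(X;Z)=I(U;W)-\KL{\Law(Z)}{\gamma}<\infty.
\end{equation}
The Markov property and the chain rule give
\begin{equation}\label{eq:chain}
 I(X;Z)=I(X;Y)+I(X;Z\mid Y).
\end{equation}
In particular, $I(X;Z\mid Y)=h(N)-h(Z\mid X,Y)$ is finite.

Let $L$ be a linear map with $\E[W\mid U,V]=L(U,V)$. Conditioning reduces entropy, and the Gaussian maximizes entropy at a given covariance, so
\[
 h(Z\mid X,Y)\le h\bigl(Z-L(TX,TY)\bigr)\le h\bigl(W-L(U,V)\bigr)=h(W\mid U,V).
\]
Thus $I(X;Z\mid Y)\ge I(U;W\mid V)$. Combining this with \eqref{eq:first} and \eqref{eq:chain}, we obtain
\[
 I(X;Y)+\KL{\Law(Z)}{\gamma}\le I(U;W)-I(U;W\mid V)\le I(U;V).
\]
The last step uses $I(U;W)\le I(U;V,W)=I(U;V)+I(U;W\mid V)$.
\end{proof}

\subsection{Choosing the strength and Gaussian extremality}\label{sec:selection}

By \eqref{eq:lmmse}, the choice $B=S$ is feasible, but it may produce more correlation than required and so weaken \eqref{eq:entropy}. We want a feasible strength with no excess in the observed directions.

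\begin{lemma}[Matching the target]\label{lem:match}
For every $0\preceq S\prec I_d$, there is a matrix $0\preceq B\prec I_d$ such that
\begin{equation}\label{eq:match}
 C(B)\succeq S,\qquad B\bigl(C(B)-S\bigr)=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $r<1$ be the largest eigenvalue of $S$, and let $\mathcal K=\{B:0\preceq B\preceq rI_d\}$. For symmetric $H$, write $H_+=\frac12\bigl(H+(H^2)^{1/2}\bigr)$ for the matrix obtained by replacing its negative eigenvalues with zero. Consider
\[
 B\longmapsto\bigl(B+S-C(B)\bigr)_+ .
\]
By \eqref{eq:lmmse}, $B+S-C(B)\preceq S\preceq rI_d$, so this map sends the compact convex set $\mathcal K$ into itself. It is continuous because $C$ is (see the Appendix). By Brouwer's theorem, it has a fixed point $B$. Setting $H=B+S-C(B)$, we have
\[
 B=H_+,\qquad C(B)-S=H_+-H=(-H)_+ .
\]
Both claims follow, since $(-H)_+\succeq0$ and $H_+(-H)_+=0$.
\end{proof}

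\begin{proof}[Proof of Theorem~\ref{thm:main}]
Attainment is verified in the Appendix.

\textbf{The inequality.}
Take $B$ from Lemma~\ref{lem:match}, so that the coupling $(X,Y)$ is feasible. Let $(G,G')$ be jointly Gaussian with marginals $\gamma$ and cross-covariance $S$. The matrices $T$ and $B$ have the same kernel, so \eqref{eq:match} gives $TC(B)T=TST$. Thus $(TG,TG')$ has the same covariance as $(TX,TY)$. Lemma~\ref{lem:entropy} and data processing yield
\begin{equation}\label{eq:final}
 J_\mu(S)+\KL{\Law(Z)}{\gamma}\le I(TG;TG')\le I(G;TG')\le I(G;G')=j(S).
\end{equation}
This proves \eqref{eq:main}.

\textbf{Equality forces $SX$ to be Gaussian.}
If $J_\mu(S)=j(S)$, then $Z\sim\gamma$ and every step of \eqref{eq:final} is tight. Dividing the characteristic function of $Z=TX+N$ by that of $N$ shows that $TX$ is Gaussian. Tightness of the last inequality means that $I(G;G'\mid TG')=0$. Hence
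\[
 SG'=\E[G\mid G']=\E[G\mid TG']=ATG'
\]
for some matrix $A$, by joint Gaussianity. It follows that $S=AT$, so $SX=A(TX)$ is Gaussian. When $S\succ0$, this forces $\mu=\gamma$.

\textbf{The Gaussian case.}
Let $\mu=\gamma$. Take any feasible $(X,Y)$ with finite mutual information, and set $H=\Sym\E[XY^\top]$. The orthogonal change of variables to $(X+Y)/\sqrt2$ and $(X-Y)/\sqrt2$ preserves joint entropy. These two vectors have densities, and their covariances are $I_d+H$ and $I_d-H$, so $H\prec I_d$. Subadditivity and maximum entropy give
\[
 I(X;Y)=2h(\gamma)-h(X,Y)\ge-\tfrac12\log\det(I_d+H)-\tfrac12\log\det(I_d-H)=j(H)\ge j(S).
\]
The last step holds because $H\succeq S\succeq0$, so the ordered eigenvalues of $H$ dominate those of $S$. The pair $(G,G')$ attains this bound.

Finally, suppose only that $SX$ is Gaussian, with $S\ne0$; the case $S=0$ is trivial. Let the rows of $O$ be an orthonormal basis of the range of $S$. For any feasible $(X,Y)$, the pair $(OX,OY)$ has standard Gaussian marginals and meets the target $OSO^\top$. The Gaussian case gives $I(X;Y)\ge I(OX;OY)\ge j(OSO^\top)=j(S)$, so equality holds in \eqref{eq:main}.
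\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scalar}]
Standardize the law and put $s=\sqrt{1-e^{-2R}}$, so that $j(s)=R$. Theorem~\ref{thm:main} provides the coupling. For a Gaussian law, each target $s'\in(s,1)$ costs $j(s')>R$. For a non-Gaussian law, a minimizer at $s$ costs less than $R$. Mixing it with a minimizer at some $s'\in(s,1)$, with small weight on the latter, raises the correlation above $s$. The information stays below $R$ by convexity of relative entropy.
\end{proof}

\begin{remark}[Unobserved directions]
In dimension one, \eqref{eq:match} says that $C(B)=S$. In higher dimensions, $B$ can be singular even when $S\succ0$. Let $X_1$ be standard Gaussian and $X_2=(X_1^2-1)/\sqrt2$. For $B=\diag(b,0)$ with $0<b<1$, one computes $C(B)=\diag(b,b^2)$. Thus \eqref{eq:match} holds for $S=\diag(b,\varepsilon)$ whenever $0<\varepsilon\le b^2$. Here $Z$ is exactly Gaussian, and the strictness in \eqref{eq:main} comes from the data-processing steps in \eqref{eq:final}.
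\end{remark}

\section{Conclusion}\label{sec:conclusion}

The self-coupling inequality follows from the maximum-entropy property of the Gaussian, applied to the observation that links the two copies. One suitably chosen Gaussian channel followed by posterior sampling meets the bound for every source with nonsingular covariance. The chain \eqref{eq:final} proves the inequality and also shows what equality requires. The applications of the inequality in \cite{ZCOW} carry over unchanged. We have not treated the separate theorem of that paper on limited common randomness.

\appendix[Attainment and continuity]

Let $\mu$ be centered with covariance $I_d$. The set $\Pi(\mu,\mu)$ is tight and weakly closed, hence weakly compact by Prokhorov's theorem. On this set, $|X_iY_k|\le(\|X\|^2+\|Y\|^2)/2$, and each term on the right has a fixed integrable law. The products $X_iY_k$ are therefore uniformly integrable, and
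\begin{equation}\label{eq:weak}
 \pi\longmapsto\E_\pi[XY^\top]\quad\text{is weakly continuous on }\Pi(\mu,\mu).
\end{equation}

\emph{Attainment.} By \eqref{eq:weak}, the feasible set in \eqref{eq:main} is weakly compact. It contains the coupling $Y=X$. The functional $I_\pi(X;Y)=\KL{\pi}{\mu\otimes\mu}$ is weakly lower semicontinuous \cite{PolyanskiyWu}, so it attains its minimum there.

\emph{Continuity of $C$ on $\mathcal K$.} Let $k_B(z\mid x)$ be the density of $\mcN(B^{1/2}x,I_d-B)$. It is positive, continuous in $B$, and at most $(2\pi(1-r))^{-d/2}$ for $B\in\mathcal K$. By dominated convergence, $p_B(z)=\int k_B(z\mid x)\,\mu(\dd x)$ is also positive and continuous in $B$. The triple $(X,Z,Y)$ has density
\[
 \frac{k_B(z\mid x)\,k_B(z\mid y)}{p_B(z)}
\]
with respect to the fixed measure $\mu(\dd x)\,\dd z\,\mu(\dd y)$, and this density is pointwise continuous in $B$. Pointwise convergence of probability densities implies convergence in total variation (Scheff\'e's lemma). Hence $\Law(X,Y)$ is weakly continuous in $B$, and \eqref{eq:weak} shows that $C$ is continuous.

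\end{document}
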